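\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}

\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frako}{\mathfrak{o}}
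\newcommand{\frakp}{\mathfrak{p}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Vect}{\mathbf{Vec}}

\begin{document}

\title{Coherence of $\Ainf$ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rings $R$ of characteristic $p$ whose ring of Witt vectors is coherent, and hence all perfectoid rings for which $\Ainf$ is coherent. The case of a valuation ring was treated by Kedlaya and Wang. In general, coherence forces $R$ to be perfect and all of its local rings to be valuation rings; what remains is a pair of completeness conditions. For example, a connected perfectoid ring not killed by $p$ has coherent $\Ainf$ exactly when its tilt is the valuation ring of a spherically complete field with value group $\RR$. We also determine the perfect rings over which Kedlaya's extension theorem for vector bundles holds.
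\end{abstract}

\maketitle

Fix a prime $p$. All rings in this paper are commutative, $R$ denotes an $\FF_p$-algebra, and $W(R)$ is its ring of $p$-typical Witt vectors. No finiteness or completeness condition on $R$ is implicit.

Fontaine's ring $\Ainf(S)$ of a perfectoid ring $S$ is $W(R)$ for the perfect ring $R = S^\flat$, and every perfect ring arises in this way. For $R$ a perfect valuation ring which is not a field, Kedlaya \cite{kedlaya} proved that $W(R)$ is not coherent unless the value group is isomorphic to $\RR$. He also proved that vector bundles extend across the closed point of $\Spec W(R)$, and that the corresponding statement can fail for other perfect rings. Wang \cite{wang} has recently settled the remaining value group: if $R$ is complete with value group $\RR$, then $W(R)$ is coherent if and only if $\Frac R$ is spherically complete. The general question of which rings have coherent Witt vectors is raised by Mu\~noz-Bertrand \cite[\S 5]{munoz}, who answers it when $p$ is invertible.

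We answer this question for all rings of characteristic $p$ (Theorem~\ref{T:main}): the ring $W(R)$ is coherent if and only if $R$ is perfect, is semihereditary, and satisfies two explicit completeness conditions. The main new ingredient is an obstruction which no completeness hypothesis can remove. If some local ring of a perfect ring $R$ contains a regular sequence of length two, then $W(R)$ has an ideal with three generators which is not finitely presented (Proposition~\ref{P:regular}).

We also find the exact range of the extension theorem. For a non-zero-divisor $\varpi$ in a perfect ring $R$, vector bundles extend across the locus $p = [\varpi] = 0$ if and only if every finitely generated ideal of $R$ containing a power of $\varpi$ is invertible (Theorem~\ref{T:bundles}). The same criterion applies to adic spaces (Corollary~\ref{C:adic}).

\section{The coherence criterion}

\begin{defn}
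We call a ring \emph{coherent} (resp.\ \emph{semihereditary}) if its finitely generated ideals are all finitely presented (resp.\ projective). We use the following standard facts without comment; see \cite{glaz}. Coherence passes to localizations and to quotients by finitely generated ideals. If $I,J$ are finitely generated ideals of a coherent ring, then $I \cap J$ and $(I:J)$ are finitely generated. A ring is semihereditary if and only if it is coherent and its local rings are valuation rings (we allow fields). Over such a ring, finitely generated submodules of free modules are projective, and finitely generated ideals containing a non-zero-divisor are invertible.
\end{defn}

\begin{defn} \label{D:conditions}
For $R$ semihereditary, consider the following conditions.
\begin{enumerate}
\item[(C1)] For every sequence $e_0,e_1,\dots$ of pairwise orthogonal idempotents, the map $R \to \prod_n e_nR$ is surjective and its kernel is generated by an idempotent.
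\item[(C2)] For every chain $J_0 \supseteq J_1 \supseteq \cdots$ of finitely generated ideals containing a common non-zero-divisor, the map $R \to \varprojlim_n R/J_n$ is surjective and its kernel $J_\infty := \bigcap_n J_n$ is finitely generated.
\end{enumerate}
For later use, note that if $J_\infty$ and an ideal $\frakd \subseteq R$ are invertible, then
\begin{equation} \label{eq:cancel}
\frakd J_n \supseteq J_\infty \text{ for all } n \quad \Longrightarrow \quad \frakd = R,
\end{equation}
because the hypothesis gives $\frakd^{-1}J_\infty \subseteq J_\infty$.
\end{defn}

Both conditions have antecedents in the study of power series rings. For valuation rings, (C2) combines the restrictions found by J\o ndrup--Small \cite{jondrup-small}, Anderson--Watkins \cite{anderson-watkins}, Wang \cite{wang}, and Aouichaoui--Jones--Wang \cite{ajw}. A condition of type (C1) occurs in the work of Brewer--Rutter--Watkins \cite{brw} on power series over von Neumann regular rings. For Witt vectors, in addition to the results quoted above, Asgharzadeh \cite[\S 9]{asgharzadeh} has treated perfections of one-dimensional noetherian local rings.

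\begin{theorem} \label{T:main}
For any $\FF_p$-algebra $R$, the following are equivalent.
\begin{enumerate}
\item[(a)] The ring $W(R)$ is coherent.
\item[(b)] The ring $R$ is perfect and semihereditary, and satisfies \textup{(C1)} and \textup{(C2)}.
\item[(c)] Every homomorphism of finite free $W(R)$-modules has finite projective kernel.
\end{enumerate}
\end{theorem}
\begin{proof}
We assemble the results of \S\S\ref{sec:perfect}--\ref{sec:semihereditary}. Assume (a). By Proposition~\ref{P:perfect}, $R$ is perfect, so $R = W(R)/(p)$ is coherent. By Proposition~\ref{P:regular}, no local ring of $R$ has a regular sequence of length two in its maximal ideal. By Lemma~\ref{L:dichotomy}, these local rings are valuation rings, so $R$ is semihereditary. Propositions~\ref{P:C1} and~\ref{P:C2} now give (b). Proposition~\ref{P:sufficient} shows that (b) implies (c), and (c) clearly implies (a).
\end{proof}

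For $R$ a perfect valuation ring, the first consequence is essentially contained in \cite[Theorem~1.2]{kedlaya} and \cite[Theorem~1.1]{wang}; see \cite{ajw} for incomplete fields in the setting of power series. We write $\frako_K$ for the valuation ring of a valued field $K$.

\begin{cor} \label{C:local}
Suppose that $R$ is local. Then $W(R)$ is coherent if and only if either $R$ is a perfect field, or $R = \frako_K$ for a perfect field $K$ with value group $\RR$ whose completion is spherically complete.
\end{cor}
\begin{proof}
By Theorem~\ref{T:main}, we may assume that $R = \frako_K$ with $K$ perfect, and only (C2) is at issue. Finite generation of the ideals $J_\infty$ means that every bounded nondecreasing sequence in the value group has a least upper bound. This holds exactly for the groups $0$, $\ZZ$, $\RR$, and $\ZZ$ is not $p$-divisible. For the group $\RR$, surjectivity in (C2) means that nested closed balls with radii bounded away from zero have a common point. This is equivalent to spherical completeness of the completion.
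\end{proof}

\begin{cor} \label{C:connected}
Suppose that $\Spec R$ is connected and that $R$ is $\varpi$-adically complete for some nonzero $\varpi \in R$. Then $W(R)$ is coherent if and only if $R = \frako_K$ for a perfect, spherically complete field $K$ with value group $\RR$.
\end{cor}
\begin{proof}
Since $\varpi$ is a nonzero element of the Jacobson radical, $R$ is not a field. By Corollary~\ref{C:local}, it suffices to show that if $W(R)$ is coherent, then $R$ is local. The principal ideals of $R$ are projective and $\Spec R$ is connected, so $R$ is a domain.

Given $b \in R$, apply (C2) to $J_n := (\varpi, b^n)$ and put $J' := \varpi J_\infty^{-1}$. Then
\[
(J' + (b))J_n \supseteq (\varpi, b^{n+1}) \supseteq J_\infty,
\]
so by \eqref{eq:cancel} we have $1 - cb \in J'$ for some $c \in R$. This element is a unit in $R/J_\infty = \varprojlim R/J_n$. Hence $J' + J_\infty = R$ and $R/(\varpi) \cong R/J' \times R/J_\infty$. Since idempotents lift from $R/(\varpi)$ to $R$, one of the factors is zero. If $J_\infty = R$, then $b$ is a unit; if $J' = R$, then $J_\infty = (\varpi)$ and $1-b$ is a unit. Thus $R$ is local.
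\end{proof}

\begin{remark}
Let $S$ be a perfectoid ring in the sense of \cite[\S 3]{bms}, with connected spectrum and $pS \neq 0$. Then Corollary~\ref{C:connected} applies to $\Ainf(S) = W(S^\flat)$. Indeed, $S^\flat$ is $\varpi$-adically complete for an element $\varpi$ such that $\varpi^\sharp$ is a unit multiple of $p$ and $S^\flat/(\varpi) \cong S/(p)$. We do not address the different question of when $W(S)$ is coherent for a ring $S$ of mixed characteristic.
\end{remark}

\begin{example}
Let $K$ be an algebraically closed, spherically complete field of characteristic $p$ with value group $\RR$. The product $R$ of countably infinitely many copies of $\frako_K$ satisfies condition (b), as one checks factor by factor. Some of its local rings are ultrapowers of $\frako_K$, whose value groups are not archimedean. Thus coherence of $W(R)$ does not pass to the local rings of $R$, and Theorem~\ref{T:main} does not reduce to the local case.

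Next, let $\sigma$ be a field automorphism of $K$ which inverts some nonzero element of positive valuation, and put $R := \frako_K \cap \sigma(\frako_K)$. By the approximation theorem for independent valuations, $R$ is a B\'ezout domain with two maximal ideals and $R/(a) \cong \frako_K/(a) \times \sigma(\frako_K)/(a)$ for $a \neq 0$. Hence (C2) holds and $W(R)$ is coherent. The completeness hypothesis in Corollary~\ref{C:connected} is therefore needed even to conclude that $R$ is local.
\end{example}

\section{Perfect rings} \label{sec:perfect}

We first show that coherence of $W(R)$ makes $R$ perfect. For this we use Witt coordinates $z = (z_0,z_1,\dots)$ and the Verschiebung $V$. In characteristic $p$ we have
\[
pz = (0,z_0^p,z_1^p,\dots), \qquad [c]z = (cz_0, c^pz_1, c^{p^2}z_2, \dots).
\]
Moreover, $(z+z')_n - z_n - z'_n$ is a polynomial in the coordinates of index less than $n$, and $(hz)_n - h_0^{p^n}z_n$ is a polynomial in $h_0,\dots,h_n,z_0,\dots,z_{n-1}$. Both expressions vanish if all coordinates of $z,z'$ lie in an ideal of square zero.

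\begin{lemma} \label{L:count}
Let $Z$ be a finitely generated $W(R)$-module. For $n \geq 0$, let $\pi_n \colon Z \to M_n$ be an additive map to an $R$-module with $\pi_n(hz) = h_0^{p^n}\pi_n(z)$. Suppose that $(\pi_0,\dots,\pi_n)$ is surjective for every $n$. Then each $M_n$ is finitely generated, and for each maximal ideal $\frakm$ of $R$ we have $(M_n)_\frakm = 0$ for all but finitely many $n$.
\end{lemma}
\begin{proof}
Let $R$ act on $M_n$ through the $n$-th power of Frobenius; this does not change the support. If $Z$ has $m$ generators, then so does $M_0 \oplus \cdots \oplus M_n$ for every $n$. This gives the first claim, and by Nakayama's lemma at most $m$ of the $(M_n)_\frakm$ are nonzero.
\end{proof}

\begin{prop} \label{P:perfect}
If $W(R)$ is coherent, then $R$ is perfect.
\end{prop}
\begin{proof}
Put $N := \{c \in R : c^p = 0\}$. The annihilator of $p$ in $W(R)$ is finitely generated, and consists of the vectors with all coordinates in $N$. Applying Lemma~\ref{L:count} to the coordinates modulo $N^2$ gives $N = N^2$. The ideal $N$ is nil, and is finitely generated because it is the image of this annihilator. Hence $N = 0$.

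We may now view $R$ as a subring of $R^{1/p}$. Multiplication by $p$ is an isomorphism of $W(R)$-modules $W(R^{1/p}) \to VW(R)$. Suppose that there exists $u \in R^{1/p} \setminus R$. Put $\frakc := \{c \in R : cu \in R\}$ and choose a maximal ideal $\frakm \supseteq \frakc$. The ideal
\[
H := (pW(R) : p[u]) = \{h \in W(R) : h[u] \in W(R)\} = \{h \in W(R) : h_0 \in \frakc\}
\]
is finitely generated, and hence so is $(pW(R) : H)$. Let $h$ belong to the latter ideal. Since $p[u] \in H$, we have $h \in H$; therefore $h^2 \in pW(R)$, and so $h_0 = 0$. It follows that $(pW(R):H) = pZ$ for the finitely generated $W(R)$-module
\[
Z := \{z \in W(R^{1/p}) : Hz \subseteq W(R)\}.
\]
The ideal $H$ is generated by $pW(R^{1/p})$ and the elements $[c]$ for $c \in \frakc$. Thus $Z$ consists of the vectors $z$ such that for each $n$, the coordinate $z_n$ lies in
\[
U_n := \{s \in R^{1/p} : c^{p^n}s \in R \text{ for all } c \in \frakc\}.
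\]
Note that $u \in U_0 \subseteq U_1 \subseteq \cdots$.

Let $T_n$ be the $R$-subalgebra of $R^{1/p}$ generated by $U_0,\dots,U_{n-1}$, and put $T := \bigcup_n T_n$. Lemma~\ref{L:count} applies to the maps $Z \to (U_n + T_n)/T_n$ given by $z \mapsto z_n$. It shows that each $T_n$ is a finitely generated $R$-algebra, and that $T_\frakm = (T_n)_\frakm$ for large $n$. Hence $T_\frakm$ is finite over $R_\frakm$; it is not equal to $R_\frakm$ because it contains $u$.

Let $k$ be an algebraic closure of $R/\frakm$. The finite $k$-algebra $T \otimes_R k$ has dimension greater than one by Nakayama's lemma, and it is local because all $p$-th powers lie in $k$. It therefore surjects onto the ring of dual numbers $k[\epsilon]$. We obtain a homomorphism $T \to k[\epsilon]$ which takes $R$ into $k$, but takes some element $s$ of some $U_{n_0}$ outside $k$. Consider the $W(R)$-linear map
\[
Z \to W(k[\epsilon]) = W(k) \oplus W(k\epsilon) \to W(k\epsilon).
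\]
Since $W(k)$ acts on the target through $k$, the image spans a finite-dimensional $k$-vector space. However, for $n \geq n_0$ the image of $V^n[s] \in Z$ has its first nonzero coordinate in position $n$, so these images are linearly independent. This is a contradiction.
\end{proof}

From now on $R$ is perfect, and we use Teichm\"uller expansions $z = \sum_n p^n[\overline{z}_n]$ in place of Witt coordinates; we write $\overline{z}$ for $\overline{z}_0$. The power $c^r$ is defined for $c \in R$ and $r \in \ZZ[p^{-1}]_{\geq 0}$. Every radical ideal of $R$ equals its square, so \emph{a finitely generated radical ideal is generated by an idempotent}.

For perfections of noetherian local domains, the next lemma follows from \cite[\S 3]{asgharzadeh}, and the normality step is due to Shimomoto \cite{shimomoto}. The use of a bound on the number of generators of powers of an ideal is in the spirit of Eakin--Sathaye \cite{eakin-sathaye}.

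\begin{lemma} \label{L:dichotomy}
Let $R$ be a perfect coherent local ring with maximal ideal $\frakm$. Then either $R$ is a valuation ring, or $\frakm$ contains a regular sequence of length two.
\end{lemma}
\begin{proof}
The annihilator of an element is finitely generated and radical, so $R$ is a domain. If $t \in \Frac R$ is integral over $R$, then the ideal $\{c \in R : cR[t] \subseteq R\}$ is nonzero and finitely generated. It is radical, because $c^pt^{pn} \in R$ implies $ct^n \in R$. It is therefore the unit ideal, and $R$ is integrally closed.

Suppose that $t \in \Frac R$ satisfies $t, t^{-1} \notin R$. The ideal $\fraka := \{c \in R : ct \in R\}$ has a finite number $m$ of generators. For $q$ a power of $p$, the automorphism $c \mapsto c^q$ carries $\fraka$ onto $\{c \in R : ct^q \in R\}$, which contains $\fraka^q$. Hence $\fraka^q$ is generated by the $q$-th powers of these $m$ generators. The Hilbert polynomial of the graded $R/\frakm$-algebra $\bigoplus_n \fraka^n/\frakm\fraka^n$ is thus constant, so this algebra is finite-dimensional modulo some homogeneous element of positive degree. By Nakayama's lemma, there are $d>0$ and $c \in \fraka^d$ such that $\fraka^{n+d} = c\fraka^n$ for large $n$. The elements of $c^{-1}\fraka^d$ are then integral over $R$, so $\fraka^d = (c)$.

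Thus $\fraka$ is invertible, say $\fraka = (a)$. Put $b := at$. Then $a,b \in \frakm$ and $((a):b) = \fraka = (a)$, so $a,b$ is a regular sequence.
\end{proof}

\begin{lemma} \label{L:quotient}
Let $M$ be a $p$-torsion-free, $p$-adically complete module, and let $f$ be an endomorphism of $M$ which is injective modulo $p$. Then $f$ is injective, and $M/fM$ is $p$-torsion-free and $p$-adically complete.
\end{lemma}
\begin{proof}
The sequences $0 \to M/p^nM \xrightarrow{f} M/p^nM \to M/(fM + p^nM) \to 0$ are exact by induction on $n$, and remain exact in the inverse limit. The snake lemma then identifies the $p$-torsion of $M/fM$ with the kernel of $f$ on $M/pM$.
\end{proof}

\section{Regular sequences} \label{sec:regular}

The proof of \cite[Theorem~1.2]{kedlaya} produces an ideal of $W(R)$ whose reduction modulo $p$ describes a gap in the value group. Such gaps can be filled by enlarging $R$. With two parameters available, we instead produce a colon ideal whose reduction approximates a monomial staircase with infinitely many corners. The finite stages of the construction use two devices from linkage theory: Gorenstein duality \cite{peskine-szpiro} and basic double links \cite{lazarsfeld-rao}.

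\begin{hypothesis} \label{H:regular}
In \S\ref{sec:regular}, let $R \to S$ be a homomorphism of perfect rings, and let $a,b \in R$ be elements whose images form a regular sequence in $S$ (so in particular $(a,b)S \neq S$).

Since Frobenius is an automorphism, $a^r,b^s$ is a regular sequence in $S$ for all positive $r,s \in \ZZ[p^{-1}]$. Cancelling first $b^s$ and then $a^r$, we see that for $c \in S$ and exponents $r,s \geq 0$, $\delta > 0$ in $\ZZ[p^{-1}]$,
\begin{equation} \label{eq:colon}
ca^rb^s \in (a^{r+\delta}, b^{s+\delta})S \quad \Longrightarrow \quad c \in (a^\delta,b^\delta)S.
\end{equation}
\end{hypothesis}

\begin{defn}
For $q$ a power of $p$, put
\[
P_q := \ZZ_{(p)}[x^{1/q},y^{1/q}], \quad P := \bigcup_q P_q, \quad \Lambda_q := P_q/(x^2,y^2), \quad \Lambda := P/(x^2,y^2).
\]
Then $\Lambda$ is free over each $\Lambda_q$, and $\Lambda[p^{-1}]$ is a local ring with residue field $\QQ$. We make $W(R)$ and $W(S)$ into $P$-algebras by $x^r \mapsto [a^r]$ and $y^r \mapsto [b^r]$.

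For $n \geq 0$, put
\[
r_n := p^{-n} + p^{-n-1}, \qquad s_n := 1 - p^{-n}, \qquad u_n := x^{r_n - r_{n+1}},
\]
and define $f_n \in P$ by
\[
f_0 := 1, \qquad f_1 := y^{s_1}, \qquad f_{n+2} := y^{s_{n+2} - s_{n+1}}f_{n+1} + pu_nf_n.
\]
Since $r_n - r_{n+1} = s_{n+2} - s_n$, the element $f_n$ is homogeneous of degree $s_n$. It is monic in $y$ and congruent to $y^{s_n}$ modulo $p$. Finally, define the ideal
\[
H_n := (x^{r_i - r_n}f_i : 0 \leq i \leq n) \subseteq P,
\]
so that $H_0 = P$ and $H_{n+1} = u_nH_n + (f_{n+1})$.
\end{defn}

\begin{lemma} \label{L:links}
The ideals $H_n$ have the following properties.
\begin{enumerate}
\item[(a)] We have $H_{n+1} \subseteq H_n$, and $x^{r_n}H_n \subseteq H_j$ for all $j$.
\item[(b)] The ring $P/H_n$ is $p$-torsion-free.
\item[(c)] For $n \geq 1$, we have $x^2,y^2 \in H_n$, and there exists $g_n \in P$ such that the ideals $g_n\Lambda[p^{-1}]$ and $H_n\Lambda[p^{-1}]$ are the annihilators of each other.
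\end{enumerate}
\end{lemma}
\begin{proof}
The recursion shows that $f_{n+1} \in H_n$, whence $H_{n+1} \subseteq H_n$. Since also $x^{r_n - r_j}H_n \subseteq H_j$ for $j \geq n$, we obtain (a).

We prove (b) by induction. As $f_{n+1}$ is monic in $y$, the element $u_n$ is a non-zero-divisor modulo $f_{n+1}$, and $P/(u_n,f_{n+1})$ is $p$-torsion-free. So if $pz \in H_{n+1}$, we can write $z = u_nz' + f_{n+1}z''$. Then $pu_nz' \in u_nH_n + (f_{n+1})$, which gives $pz' \in H_n + (f_{n+1}) = H_n$. By induction $z' \in H_n$, so $z \in H_{n+1}$.

For (c), note that $H_n[p^{-1}] = (f_n,f_{n+1})$; this follows by induction from the equality $(u_nf_n,f_{n+1}) = (f_{n+1},f_{n+2})$ in $P[p^{-1}]$. This ideal contains $x^{r_0 - r_n}$ and the monic polynomial $f_n$. For $q$ large, $\QQ[x^{1/q},y^{1/q}]/(f_n,f_{n+1})$ is therefore a graded artinian complete intersection. Its top degree is $s_n + s_{n+1} - 2/q < 2$, so $x^2,y^2 \in H_n$ by (b). It is a Gorenstein quotient of the artinian Gorenstein ring $\Lambda_q[p^{-1}]$, and its dualizing module is the annihilator of $(f_n,f_{n+1})$ in $\Lambda_q[p^{-1}]$. This annihilator is thus free of rank one over the quotient. Let $g_n \in P_q$ represent a generator. The claim follows by flat base change to $\Lambda[p^{-1}]$.
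\end{proof}

\begin{lemma} \label{L:flat}
The ring $C := W(S)/(x^2,y^2)$ is flat over $\Lambda$.
\end{lemma}
\begin{proof}
It suffices to prove flatness over each $\Lambda_q$. By Lemma~\ref{L:quotient}, $x^{1/q},y^{1/q},p$ is a regular sequence in $W(S)$. Hence $\Tor_1^{P_q}(W(S),-)$ vanishes on $\ZZ_{(p)}$ and $\FF_p$, the only quotients of $\Lambda_q$ by prime ideals. It then vanishes on all finite $\Lambda_q$-modules, so $C \otimes_{\Lambda_q} -$ is exact on such modules.
\end{proof}

\begin{lemma} \label{L:sandwich}
There exists $g \in W(R)$ such that the ideal $H := ((x^2,y^2)W(R) : g)$ satisfies
\[
x^{r_n}H_nW(R) \subseteq H, \qquad HW(S) \subseteq H_nW(S) + pW(S) \qquad (n \geq 1).
\]
\end{lemma}
\begin{proof}
We construct positive integers $N_1 < N_2 < \cdots$ and elements
\[
G_1 := g_1, \qquad G_{n+1} := G_n + p^{N_n}g_{n+1}
\]
of $P$ such that $G_n$ is a unit multiple of $g_n$ in $\Lambda[p^{-1}]$ and
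\begin{equation} \label{eq:approx}
(p^{N_n}\Lambda : G_n) \subseteq H_n\Lambda + p\Lambda.
\end{equation}
Suppose that $G_n$ is given. By Lemma~\ref{L:links}(b,c), its annihilator in $\Lambda$ is $H_n\Lambda$. For $q$ large, $\Lambda/(G_n)$ is a direct sum of copies of the finite $\ZZ_{(p)}$-module $\Lambda_q/(G_n)$, so its $p$-power torsion is killed by $p^{N-1}$ for all large $N$. For such $N$, an equation $hG_n = p^Nz$ in $\Lambda$ implies $p^{N-1}z = h'G_n$ for some $h'$, and then $h - ph' \in H_n\Lambda$. Thus \eqref{eq:approx} holds for every sufficiently large $N_n$. Since $H_{n+1} \subseteq H_n$, we can write $G_n = cg_{n+1}$ with $c \in \Lambda[p^{-1}]$, and $c + p^{N}$ is a unit of this local ring for all but at most one $N$. We can therefore choose $N_n$ as required.

Put $g := g_1 + \sum_{j \geq 1} p^{N_j}g_{j+1} \in W(R)$. If $h \in x^{r_n}H_n$, then $hg_j \in (x^2,y^2)P$ for all $j$ by Lemma~\ref{L:links}(a,c). Summing the coefficients of $x^2$ and of $y^2$ shows that $h \in H$. Conversely, if $h \in H$, then $hG_n$ maps into $p^{N_n}C$. By Lemma~\ref{L:flat}, the inclusion \eqref{eq:approx} remains valid in $C$, so $h$ maps into $H_nC + pC$. As $x^2,y^2 \in H_n$, this proves the second inclusion.
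\end{proof}

\begin{prop} \label{P:regular}
Under Hypothesis~\ref{H:regular}, the ideal $H$ of Lemma~\ref{L:sandwich} is not finitely generated. Hence the ideal $([a]^2,[b]^2,g)$ is not finitely presented, and $W(R)$ is not coherent.
\end{prop}
\begin{proof}
Suppose that $H$ has $m$ generators, and let $I$ be the ideal of $S$ generated by its image. Put $I_n := (a^{r_i - r_n}b^{s_i} : 0 \leq i \leq n)S$. By Lemma~\ref{L:sandwich},
\[
a^{r_n}I_n \subseteq I \subseteq I_n \qquad (n \geq 1).
\]
Choose a positive $\delta \in \ZZ[p^{-1}]$ smaller than $r_i - r_{i+1}$ and $s_{i+1} - s_i$ for $i = 0,\dots,m$. Then choose $n > m$ with $(m+1)r_n < \delta$.

Consider a relation $\sum_{j=0}^n c_ja^{r_j - r_n}b^{s_j} = 0$ in $S$ and an index $i \leq m$. The terms with $j < i$ are divisible by $a^{r_i - r_n + \delta}$, and those with $j > i$ by $b^{s_i + \delta}$. By \eqref{eq:colon}, $c_i \in (a^\delta,b^\delta)$. There is thus an $S$-linear map
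\[
I_n \to (S/(a^\delta,b^\delta))^{m+1}
\]
taking the generators of index $0,\dots,m$ to the standard basis and the others to zero. The image of $I$ has $m$ generators and contains $a^{r_n}$ times each basis vector. Taking the $(m+1)$-st exterior power gives $a^{(m+1)r_n} \in (a^\delta,b^\delta)S$. By \eqref{eq:colon} again, $1 \in (a^{\delta'},b^{\delta'})S$ for $\delta' := \delta - (m+1)r_n > 0$. This contradicts $(a,b)S \neq S$.
\end{proof}

\section{Semihereditary rings} \label{sec:semihereditary}

It remains to relate coherence to (C1) and (C2). We treat necessity first.

\begin{hypothesis}
In \S\ref{sec:semihereditary}, let $R$ be perfect and semihereditary, and put $A := W(R)$.
\end{hypothesis}

\begin{lemma} \label{L:conductor}
Suppose that $A$ is coherent. Let $R' \supseteq R$ be a perfect ring, let $t \in R'$, and put
\[
\frakc := \{c \in R : ct^{p^n} \in R \text{ for all } n \geq 0\}.
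\]
If some element $g = \sum_n p^n[c_n]$ with all $c_n \in \frakc$ is a non-zero-divisor in $W(R')$, then $t \in R$.
\end{lemma}
\begin{proof}
Put $w := \sum_n p^n[t^{p^{2n}}] \in W(R')$. Then $gw \in A$, so the ideal
\[
H := \{h \in A : hw \in A\} = (gA : gw)
\]
is finitely generated. It contains $[c]$ for all $c \in \frakc$. Conversely, let $h \in H$. Since $[\overline{h}]^{n+1} \in (h,p^{n+1})$, we have $[\overline{h}]^{n+1}w \in A + p^{n+1}W(R')$, and so $\overline{h}^{n+1}t^{p^{2n}} \in R$. As $p^n \geq n+1$, it follows that $(\overline{h}t^{p^n})^{p^n} \in R$ for all $n$, whence $\overline{h} \in \frakc$.

Thus $\frakc$ is the image of $H$ and is finitely generated. It is radical because $R$ is perfect, so $\frakc = eR$ for an idempotent $e$. Now $[1-e]g = 0$ forces $e = 1$.
\end{proof}

\begin{prop} \label{P:C1}
If $A$ is coherent, then $R$ satisfies \textup{(C1)}.
\end{prop}
\begin{proof}
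Put $g := \sum_n p^n[e_n]$. An element of $A$ kills $g$ if and only if it kills every $[e_n]$. The kernel of $R \to R' := \prod_n e_nR$ is therefore the image of the annihilator of $g$. It is finitely generated and radical, hence generated by an idempotent. After adding this idempotent to the sequence, we may assume that $R \subseteq R'$. Then $e_nR' \subseteq R$ for all $n$, and $g$ is a non-zero-divisor in $W(R') = \prod_n W(e_nR)$. By Lemma~\ref{L:conductor}, $R' = R$.
\end{proof}

\begin{defn}
For a non-zero-divisor $a \in R$, let $\calV_a$ be the set of valuations $v \colon R \to [0,\infty]$ with $v(a) = 1$; nonzero elements may have value $\infty$. For an ideal $J$, put $v(J) := \inf_{c \in J} v(c)$. For each $\lambda > 0$, the Gauss extension $z \mapsto \inf_n \{v(\overline{z}_n) + n\lambda\}$ is a valuation on $A$ \cite[Lemma~4.1]{kedlaya-witt}. Letting $\lambda$ tend to zero, we see that
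\[
v(z) := \inf_n v(\overline{z}_n)
\]
is also a valuation on $A$. The ideals $\{z \in A : v(z) \geq \gamma\}$ are $p$-adically closed.
\end{defn}

\begin{lemma} \label{L:valuative}
Suppose that $A$ is coherent. Let $J$ be a finitely generated ideal of $R$ containing a non-zero-divisor $a$. If $c \in R$ satisfies $v(c) \geq v(J)$ for all $v \in \calV_a$, then $c \in J$.
\end{lemma}
\begin{proof}
Multiplying by the elements of $aJ^{-1}$ reduces us to the case $J = (a)$. We claim that $ac^q \in (a^q)$ for every power $q$ of $p$. It suffices to check this in $R_\frakm$ for each maximal ideal $\frakm$ containing $a$. There $a$ is a nonzero nonunit of a valuation ring, so $v(z) := \sup\{r : z \in a^rR_\frakm\}$ is a valuation on $R_\frakm$ which restricts to an element of $\calV_a$. Since $v(ac^q) > v(a^q)$ and the ideals of $R_\frakm$ are totally ordered, the claim follows. Now apply Lemma~\ref{L:conductor} with $R' = R[a^{-1}]$, $t = c/a$, and $g = [a]$.
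\end{proof}

The series $g$ in the next proof is modeled on the one in \cite[Theorem~1.2]{kedlaya}.

\begin{prop} \label{P:C2}
If $A$ is coherent, then $R$ satisfies \textup{(C2)}.
\end{prop}
\begin{proof}
Let $a \in J_\infty$ be a non-zero-divisor, and let $v$ range over $\calV_a$. Concatenate finite generating sets of the ideals $aJ_0^{-1}, aJ_1^{-1}, \dots$ into a sequence $b_0,b_1,\dots$, with $b_k$ taken from $aJ_{n(k)}^{-1}$. Put $g := \sum_k p^k[b_k]$, so that
\begin{equation} \label{eq:vg}
v(g) + v(J_n) \leq 1 \qquad (n \geq 0).
\end{equation}
If $c \in J_\infty$, then $[c]g \in [a]A$. Conversely, if $hg \in [a]A$, then $v(\overline{h}) \geq v(h) \geq v(J_n)$ by \eqref{eq:vg}, and $\overline{h} \in J_\infty$ by Lemma~\ref{L:valuative}. Thus $J_\infty$ is the image of $([a]A : g)$. It is finitely generated, and hence invertible.

For surjectivity, take $c_n \in R$ with $c_{n+1} - c_n \in J_n$. Put
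\[
z_0 := [c_0], \qquad z_{n+1} := z_n + [c_{n+1} - c_n], \qquad g' := \sum_k p^k[b_k]z_{n(k)}.
\]
For $n' \geq n$, the difference $z_{n'} - z_n$ is a sum of Teichm\"uller lifts of elements of $J_n$. Consider the expression
\[
g' - z_ng = \sum_k p^k[b_k](z_{n(k)} - z_n).
\]
If $n(k) \leq n$, then $[b_k](z_{n(k)} - z_n)$ is divisible by $[a]$; otherwise it is a sum of Teichm\"uller lifts of elements of $b_kJ_n$. Using \eqref{eq:vg} and the inclusion $b_kJ_\infty \subseteq (a)$, we deduce that
\begin{equation} \label{eq:two}
v(g' - z_ng) \geq v(g) + v(J_n), \qquad [d](g' - z_ng) \in [a]A \quad (d \in J_\infty J_n^{-1}).
\end{equation}

The image $\frakd$ in $R$ of the ideal $(([a],g) : g')$ is finitely generated and contains $a$. By \eqref{eq:two}, it contains $J_\infty J_n^{-1}$ for all $n$, so $\frakd = R$ by \eqref{eq:cancel}. Since $p$ lies in the Jacobson radical of $A$, we conclude that $g' = zg + [a]z'$ for some $z,z' \in A$. By \eqref{eq:vg} and \eqref{eq:two}, the element $(z - z_n)g = (g' - z_ng) - [a]z'$ has valuation at least $v(g) + v(J_n)$. As $v(g)$ is finite, $v(\overline{z} - c_n) \geq v(J_n)$. By Lemma~\ref{L:valuative}, $\overline{z} \equiv c_n \pmod{J_n}$ for all $n$.
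\end{proof}

For sufficiency, we follow the strategy of \cite[\S 3]{wang} and \cite[\S 3]{ajw}, in which the reduction of a kernel is identified with the module of solutions that lift modulo every power of $p$.

\begin{lemma} \label{L:lattices}
Assume \textup{(C2)}. Let $a \in R$ be a non-zero-divisor, and let $Z_0 \supseteq Z_1 \supseteq \cdots$ be finitely generated submodules of $R^d$ containing $aR^d$. Then $\bigcap_n Z_n$ is finitely generated and $\varprojlim^1 Z_n = 0$.
\end{lemma}
\begin{proof}
For $d = 1$ this is (C2), as $\varprojlim^1 Z_n$ is the cokernel of $R \to \varprojlim R/Z_n$. In general, the last coordinate gives exact sequences $0 \to Z'_n \to Z_n \to J_n \to 0$ with $aR^{d-1} \subseteq Z'_n \subseteq R^{d-1}$ and $a \in J_n$. Since $J_n$ is projective, $Z'_n$ is finitely generated. The result follows by induction from the long exact sequence of derived inverse limits.
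\end{proof}

\begin{prop} \label{P:sufficient}
If $R$ satisfies \textup{(C1)} and \textup{(C2)}, then every homomorphism of finite free $A$-modules has finite projective kernel.
\end{prop}
\begin{proof}
It suffices to treat a linear form $\phi = (f_1,\dots,f_m) \colon A^m \to A$. Indeed, the result then holds for linear forms on finite projective modules, and one can impose the equations one at a time.

We first reduce to the case where $\overline{f}_m$ is a non-zero-divisor. Write $f_i = \sum_n p^n[c_{n,i}]$, and let $\varepsilon_{n,i}$ be the idempotent generating the annihilator of $c_{n,i}$. Order the pairs $(n,i)$ lexicographically and put
\[
e_{n,i} := (1 - \varepsilon_{n,i}) \prod_{(n',i') < (n,i)} \varepsilon_{n',i'}.
\]
By (C1), $R \cong eR \times \prod_{n,i} e_{n,i}R$ for some idempotent $e$, and $A$ decomposes accordingly. On the factor $W(eR)$ we have $\phi = 0$, so we may discard it. On $W(e_{n,i}R)$, the form $\phi$ is divisible by $p^n$, and the $i$-th entry of $p^{-n}\phi$ reduces to a non-zero-divisor. On each such factor, divide by $p^n$ and move the $i$-th entry to the last position. This changes $\ker \phi$ only by an automorphism of $A^m$, and makes $a := \overline{f}_m$ a non-zero-divisor.

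Put $d := m-1$ and $C := A/(f_m)$. By Lemma~\ref{L:quotient}, $C$ is $p$-torsion-free and $p$-adically complete, and $\ker \phi$ is isomorphic to the kernel $M$ of $(f_1,\dots,f_d) \colon A^d \to C$. Let $M_n \subseteq A^d$ be the inverse image of $p^nC$, so that $M = \bigcap_n M_n$. Each $M_n$ is finitely generated. Indeed, if this holds for $M_n$, then $M_n/M_{n+1}$ is a finitely generated submodule of $p^nC/p^{n+1}C \cong R/(a)$. It is thus finitely presented over $R$ and over $A$, and so $M_{n+1}$ is finitely generated.

Let $Z_n$ be the image of $M_{n+1}$ in $R^d$; it contains $aR^d$. Since $C$ is $p$-torsion-free, the sequences $0 \to M_n \xrightarrow{p} M_{n+1} \to Z_n \to 0$ are exact. With $L := \varprojlim^1 M_n$, Lemma~\ref{L:lattices} yields an exact sequence
\[
0 \to M \xrightarrow{p} M \to \bigcap_n Z_n \to L \xrightarrow{p} L \to 0.
\]
The module $L$ is the cokernel of an endomorphism of $\prod_n M_n$, and this product is $p$-adically complete because $p^nA^d \subseteq M_n \subseteq A^d$. As $L = pL$, the endomorphism is surjective modulo $p$, hence surjective. Thus $L = 0$.

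It follows that $M/pM \cong \bigcap_n Z_n$, which is finitely generated by Lemma~\ref{L:lattices} and hence projective over $R$. Lift it to a finite projective $A$-module $E$, and choose a map $E \to M$ which is an isomorphism modulo $p$. Both modules are $p$-torsion-free and $p$-adically complete, so this map is an isomorphism.
\end{proof}

\section{Vector bundles} \label{sec:bundles}

Kedlaya's extension theorem \cite[Theorem~2.7]{kedlaya} holds over valuation rings but not over all perfect rings \cite[Example~3.14]{kedlaya}. Gleason \cite[\S 2]{gleason} has extended it to products of points, and Ivanov \cite[\S 6]{ivanov} has proved a related result when the connected components of $\Spec R$ are spectra of valuation rings. We give a necessary and sufficient condition; unlike the one for coherence, it involves no completeness.

\begin{hypothesis}
In \S\ref{sec:bundles}, let $R$ be perfect and let $\varpi \in R$ be a non-zero-divisor. Call an ideal of $R$ \emph{open} if it contains a power of $\varpi$. Put
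\[
A := W(R), \qquad X := \Spec A, \qquad Y := X \setminus V(p,[\varpi]),
\]
and write $\Vect_X, \Vect_Y$ for the categories of vector bundles.
\end{hypothesis}

By Lemma~\ref{L:quotient}, $H^0(Y,\calO) = A[p^{-1}] \cap A[[\varpi]^{-1}] = A$, so $\Vect_X \to \Vect_Y$ is fully faithful. For $\calF \in \Vect_Y$ and $M := H^0(Y,\calF)$, we have $\tilde{M}|_Y \cong \calF$ because $Y$ is quasicompact. Hence $\calF$ extends to a vector bundle on $X$ if and only if $M$ is finite projective.

\begin{lemma} \label{L:necessary}
If every vector bundle on $Y$ extends to $X$, then every finitely generated open ideal $I = (a_1,\dots,a_n)$ of $R$ is invertible.
\end{lemma}
\begin{proof}
The map $(p,[a_1],\dots,[a_n]) \colon \calO^{n+1} \to \calO$ is surjective on $Y$, so its kernel is a vector bundle there. Its module of sections is isomorphic to the kernel of $A^n \to I$, which is thus finite projective; the rank is $n$ because $pI = 0$. Let $\frakp$ be a maximal ideal of $A$, with residue field $k$. A minimal presentation exhibits $I_\frakp$ as the cokernel of a square matrix $\alpha$ with entries in $\frakp A_\frakp$, and $\alpha\beta = p$ for some matrix $\beta$. Under the local homomorphism $A_\frakp \to W(k)$, the matrix $\alpha$ becomes divisible by $p$, so $\beta$ becomes invertible. Hence $\beta$ is invertible over $A_\frakp$, and $I_\frakp$ is free over $A_\frakp/(p)$. Thus $I$ is a finite projective $R$-module containing a non-zero-divisor.
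\end{proof}

The converse adapts Kedlaya's argument, in the form given in \cite[Lemma~4.6]{bms}, to the local rings of $A$.

\begin{lemma} \label{L:sufficient}
If every finitely generated open ideal of $R$ is invertible, then every $\calF \in \Vect_Y$ extends to a vector bundle on $X$.
\end{lemma}
\begin{proof}
Put $M := H^0(Y,\calF)$. It suffices to show that $M_\frakp$ is finite free for each $\frakp \in X \setminus Y$. Indeed, a basis then trivializes $\calF$ on $U \cap Y$ for some open neighborhood $U$ of $\frakp$, and so $\tilde{M}|_U$ is free. We therefore base change $A$, $R$, $Y$, $M$ to $A_\frakp$, keeping the same notation. Since $H^0(Y,\calO) = A$ is now local, $\calF$ has constant rank $d$. For $k$ the residue field, we have a local homomorphism $A \to W(k)$.

The module $M$ is $p$-torsion-free, and $M[p^{-1}]$ is projective of rank $d$ over $A[p^{-1}]$, with dual $H^0(Y,\calF^\vee)[p^{-1}]$. Clearing denominators in a dual basis, we find $N \geq 0$ and a finitely generated submodule $M_0 \subseteq M$ with $p^NM \subseteq M_0$. The image of $M$ in the $d$-dimensional vector space $M \otimes_A W(k)[p^{-1}]$ thus spans a $W(k)$-lattice. In particular, there exist $m_1,\dots,m_d \in M$ which are linearly independent in $M \otimes_A k$.

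The module $M/pM$ embeds into $E := H^0(Y,\calF/p\calF) = (M/pM)[\varpi^{-1}]$, which is projective of rank $d$ over $R[\varpi^{-1}]$. Let $L \subseteq M/pM$ be any finitely generated submodule which spans $E$ and contains the images of the $m_i$. Write $E \oplus E' \cong R[\varpi^{-1}]^n$, and choose a finitely generated $R$-submodule $L'$ spanning $E'$. After scaling, $L \oplus L'$ lies between $\varpi^jR^n$ and $R^n$ for some $j$. By successive coordinate projections, it is a direct sum of finitely generated open ideals, which are invertible. Hence $L$ is free of rank $d$. The $m_i$ are linearly independent in $L \otimes_R k$, so they form a basis of $L$.

As $M/pM$ is the union of such submodules $L$, we have $M = \sum_i Am_i + pM$. By iteration, $M = \sum_i Am_i + M_0$ is finitely generated, so the $m_i$ generate $M$ by Nakayama's lemma. They form a basis after inverting $p$, and hence a basis of $M$.
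\end{proof}

\begin{theorem} \label{T:bundles}
The restriction functor $\Vect_X \to \Vect_Y$ is an equivalence of categories if and only if every finitely generated open ideal of $R$ is invertible.
\end{theorem}
\begin{proof}
The functor is always fully faithful, so this follows from Lemmas~\ref{L:necessary} and~\ref{L:sufficient}.
\end{proof}

\begin{cor} \label{C:adic}
Let $(B,B^+)$ be a complete Huber pair with $B$ perfect and Tate, and let $\varpi \in B$ be a topologically nilpotent unit. Give $A := W(B^+)$ the $(p,[\varpi])$-adic topology, and let $\mathcal{Y}$ be the complement of the locus $p = [\varpi] = 0$ in $\Spa(A,A)$. Then the functor from finite projective $A$-modules to vector bundles on $\mathcal{Y}$ is an equivalence if and only if every finitely generated open ideal of $B^+$ is invertible.
\end{cor}
\begin{proof}
Take $R = B^+$. By \cite[Theorem~3.8]{kedlaya}, pullback along $\mathcal{Y} \to Y$ is an equivalence on categories of vector bundles. Now apply Theorem~\ref{T:bundles}.
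\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson-watkins}
M. Anderson and J. Watkins, Coherence of power series rings over pseudo-Bezout domains, \textit{J. Algebra} \textbf{107} (1987), 187--194.

\bibitem{ajw}
M. A. Aouichaoui, A. Jones, and Y. Wang, Coherence and the Hilbert--syzygy identity for power series over valuation domains, arXiv:2611.05246.

\bibitem{asgharzadeh}
M. Asgharzadeh, Homological aspects of perfect algebras, arXiv:1005.1462v5.

\bibitem{bms}
B. Bhatt, M. Morrow, and P. Scholze, Integral $p$-adic Hodge theory, \textit{Publ. Math. IH\'ES} \textbf{128} (2018), 219--397.

\bibitem{brw}
J. W. Brewer, E. A. Rutter, and J. J. Watkins, Coherence and weak global dimension of $R[[X]]$ when $R$ is von Neumann regular, \textit{J. Algebra} \textbf{46} (1977), 278--289.

\bibitem{eakin-sathaye}
P. Eakin and A. Sathaye, Prestable ideals, \textit{J. Algebra} \textbf{41} (1976), 439--454.

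\bibitem{glaz}
S. Glaz, \textit{Commutative Coherent Rings}, Lecture Notes in Math. 1371, Springer, 1989.

\bibitem{gleason}
I. Gleason, On the geometric connected components of moduli spaces of $p$-adic shtukas and local Shimura varieties, arXiv:2107.03579.

\bibitem{ivanov}
A. B. Ivanov, Arc-descent for the perfect loop functor and $p$-adic Deligne--Lusztig spaces, arXiv:2003.04399.

\bibitem{jondrup-small}
S. J\o ndrup and L. W. Small, Power series over coherent rings, \textit{Math. Scand.} \textbf{35} (1974), 21--24.

\bibitem{kedlaya-witt}
K. S. Kedlaya, Nonarchimedean geometry of Witt vectors, \textit{Nagoya Math. J.} \textbf{209} (2013), 111--165.

\bibitem{kedlaya}
K. S. Kedlaya, Some ring-theoretic properties of $\Ainf$, in \textit{$p$-adic Hodge Theory}, Simons Symposia, Springer, 2020; arXiv:1602.09016.

\bibitem{lazarsfeld-rao}
R. Lazarsfeld and P. Rao, Linkage of general curves of large degree, in \textit{Algebraic Geometry: Open Problems}, Lecture Notes in Math. 997, Springer, 1983, 267--289.

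\bibitem{munoz}
R. Mu\~noz-Bertrand, Characterising properties of commutative rings using Witt vectors, arXiv:2503.20115.

\bibitem{peskine-szpiro}
C. Peskine and L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I, \textit{Invent. Math.} \textbf{26} (1974), 271--302.

\bibitem{shimomoto}
K. Shimomoto, $F$-coherent rings with applications to tight closure theory, \textit{J. Algebra} \textbf{338} (2011), 24--34.

\bibitem{wang}
Y. Wang, Spherical completeness, coherence, and GCD properties of formal power series and Witt vector rings, arXiv:2608.04897.

\end{thebibliography}

\end{document}
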